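\documentclass[11pt,a4paper]{article}

\usepackage[left=2.5cm, right=2.5cm, top=1in, bottom=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\qed}{\hfill\rule{1.5mm}{2mm}\par\vspace{0.1in}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\qed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NEC}{\mathrm{NEC}}

\title{A Short Proof that Acyclic Investment Networks\\ Need No Excess Collaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks in which firms raise capital from one another, and use collaterals to make full investment the only Nash equilibrium. Babaioff, Kolumbus and Winter proved that in an \emph{acyclic} network the cheapest such collaterals can be chosen one enterprise at a time, ignoring default cascades. We give a short, self-contained proof of this theorem that uses no iterated elimination of dominated strategies and no induction along the network.

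The proof rests on one lemma: collaterals fail exactly when some proper set of investments is \emph{closed}, in the sense that it attracts no further investment. A proper closed set of one enterprise extends to one of the network, and a proper closed set of an acyclic network restricts to one of some enterprise. The same lemma, applied to a single construction, also gives both of their negative theorems for \emph{cyclic} networks.
\end{abstract}

\section{Introduction}

A profitable enterprise can fail only because each of its investors expects the others to stay out. Collaterals remove this risk by insuring some of the investors. When investors are themselves firms that raise capital, a second risk appears, since even a fully insured investor may default. Babaioff, Kolumbus and Winter \cite{BKW} asked how much additional collateral this second risk calls for. Their main theorem \cite[Theorem 3]{BKW} says that in an acyclic network it calls for none: an optimal scheme is obtained by letting every firm solve its own problem as if its investors could not default.

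The proof in \cite{BKW} is sequential. It establishes monotonicity of best replies and deduces that a game in which full investment is the unique equilibrium is dominance solvable. It then takes an elimination order for each enterprise, concatenates these orders along a reversed topological order, and argues by induction that defaults never interrupt the elimination. The lower bound comes from restricting an elimination order of the network to one enterprise.

Our proof looks at what obstructs full investment, and so has no orders to construct or to combine. In Section \ref{sec:char} we show that the only obstruction is a proper \emph{closed} set of investments. In Section \ref{sec:dag} we move such a set from an enterprise to the network by taking a union, and back by taking an intersection. These two steps are the whole proof. They show that the set of \emph{all} successful schemes is the product of the corresponding sets for the enterprises, a form of the theorem that is implicit in \cite{BKW}. The argument explicitly covers mixed equilibria, and deviations in which a firm changes several of its investments at once.

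Section \ref{sec:general}, which is not needed for the main theorem, turns to networks with cycles. There one construction shows both that the excess collateral is unbounded and that optimal collaterals are NP-hard to find \cite[Theorems 4 and 5]{BKW}. It also repairs a gap in the original hardness reduction. We neither use nor revisit the results of \cite{BKW} on the single-enterprise problem.

\vspace{3pt}
\noindent
\textbf{Discussion of the literature:}
The model and the three theorems are due to \cite{BKW}, which contains the only earlier proofs that we know of. We also take from that paper the observation that returns are monotone, the use of acyclicity to find an enterprise whose investors are safe, and the idea of encoding feedback vertex sets by attaching outside investors. Designing contracts so that the efficient equilibrium is unique goes back to \cite{Segal,Winter}, and was applied to raising capital in \cite{HKW}.

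The tools behind our lemma are classical. That a minimal closed set of a monotone map is a fixed point is the Knaster--Tarski argument \cite{Tarski}, which underlies the theory of supermodular games \cite{Topkis,MR}. Closed sets play the role of the complements of cohesive sets in Morris's theory of contagion \cite{Morris}; see \cite{CDF} for minimum interventions in binary supermodular games. Those results do not apply verbatim here, because a firm makes several decisions and default cascades couple their payoffs. We therefore prove the lemma from the definitions.

Jackson and Pernoud \cite{JP} study a related problem for the clearing of debts. They tie multiplicity of equilibria to cycles and show that optimal bailouts are hard to compute. Banks in their model make no investment decisions.

\section{Model}\label{sec:model}

We restate the model of \cite{BKW}, with notation indexed by edges.

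\subsection{The Investment Game}

The firms are the vertices of a finite directed graph $G=(V,E)$ without loops. An edge $e=(k,i)$ offers firm $i$, the \emph{investor} of $e$, the chance to invest $x_e>0$ in firm $k$. Let $E_k$ be the set of edges leaving $k$. The firms with $E_k\neq\emptyset$ are the \emph{enterprises}. An enterprise has a cost $Z_k\ge0$ and an interest rate $\alpha_k>0$, and every other firm has $Z_k=0$. The capital that $k$ raises from a set $S\subseteq E$ is
\[
w_k(S)=\sum_{e\in S\cap E_k}x_e .
\]
We say that $S$ \emph{funds} $k$ if $w_k(S)\ge Z_k$. Enterprises are assumed to be profitable, that is, $(1+\alpha_k)(w_k(E)-Z_k)\ge w_k(E)$. In particular, $E$ funds every firm.

A \emph{collateral matrix} $\mathbf c$ assigns an amount $c_e\ge0$ to every edge. The collateral is \emph{full} if $c_e=x_e$. The game is as follows.

\begin{itemize}
\item Each firm chooses to \emph{cooperate} or to \emph{defect} on each edge of which it is the investor. We identify a pure profile with its set $C$ of cooperate edges.

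\item Starting from $C$, we repeatedly delete the edges whose investor is not funded by the current set. These investors \emph{default}. The remaining edges form the set $I(C)$ of \emph{invest edges}.

\item A defect edge pays its investor $x_e$, and a deleted edge pays $0$. An invest edge $e=(k,i)$ pays $u_e(w_k(I(C)))$, where the return $R_e$ and the insured return $u_e$ are
\[
R_e(w)=x_e\max\Big\{0,\,(1+\alpha_k)\Big(1-\frac{Z_k}{w}\Big)\Big\},\qquad
u_e(w)=\max\big\{R_e(w),\,\min\{R_e(w)+c_e,\,x_e\}\big\}.
\]
Both functions are nondecreasing in $w>0$.

\item A firm's utility is the sum of what its edges pay. Ties favor investing: each cooperate edge carries an infinitesimal bonus.
\end{itemize}

\subsection{The Mechanism-Design Problem}

\begin{definition}\textbf{(viable and optimal collaterals)}:
A collateral matrix is \emph{viable} if $E$ is the unique Nash equilibrium of the game. It is \emph{optimal} if it minimizes $\sum_e c_e$ among the viable matrices. We write $\OPT(G)$ for this minimum.
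\end{definition}

It makes no difference whether mixed equilibria are counted, as the proof of Lemma \ref{lem:closed} will show.

\section{Characterization}\label{sec:char}

We first describe the outcome of a default cascade. Call a set of edges \emph{self-financing} if it funds the investor of each of its edges. The deletion process stops at a self-financing set, and it never deletes an edge of a self-financing subset of $C$. Hence $I(C)$ is \emph{the largest self-financing subset of $C$}. In particular, $I(C)$ grows with $C$.

Next, for an edge $e=(k,i)$ and a set $S\subseteq E$, let
\[
v_e(S)=\begin{cases}u_e\big(w_k(S\cup\{e\})\big)&\text{if $S$ funds $i$,}\\ 0&\text{otherwise.}\end{cases}
\]
This is the value of cooperating on $e$ when the investments in $S$ are taken for granted. Three properties follow directly from the definitions.
\begin{itemize}
\item[(a)] $v_e(S)$ is nondecreasing in $S$.
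\item[(b)] $v_e(S)$ does not depend on which of the edges with investor $i$ lie in $S$. Indeed, none of them is in $E_i$, and only $e$ is in $E_k$.
\item[(c)] In the profile $C$, every cooperate edge $e$, deleted or not, pays $v_e(I(C))$.
\end{itemize}

\begin{definition}\textbf{(closed set)}:
An edge $e$ is \emph{ready} at $S$ if $v_e(S)\ge x_e$. Let $\Phi(S)$ be the set of edges that are ready at $S$. The set $S$ is \emph{closed} if $\Phi(S)\subseteq S$.
\end{definition}

The set $E$ is always closed, and the map $\Phi$ is monotone by (a). Also, $S$ funds the investor of every edge that is ready at $S$, since $x_e>0$.

\begin{lemma}\label{lem:closed}\textbf{(viability condition)}:
In any network, a collateral matrix is viable if and only if $E$ is the only closed set.
\end{lemma}

\begin{proof}
\emph{(1) An inclusion-minimal closed set $S$ is an equilibrium.}
By monotonicity $\Phi(S)$ is closed too, so $\Phi(S)=S$. Thus $S$ is self-financing, and by (c) each edge pays $\max\{x_e,v_e(S)\}$ in the profile $S$, with ties resolved in favor of cooperating. If one firm deviates and the profile becomes $C$, each of its cooperate edges pays
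\[
v_e(I(C))\le v_e(C)=v_e(S),
\]
by (a) and (b). So the firm gains on none of its edges.

\emph{(2) If $C_0$ is the set of edges that cooperate with probability one in some equilibrium, then $S=I(C_0)$ is closed.}
Let $e$ be ready at $S$. Adding $e$ to a profile $C\supseteq C_0$ gives $I(C\cup\{e\})\supseteq I(C)\supseteq S$. By (a) and (c), $e$ then pays at least $v_e(S)\ge x_e$, and no other edge pays less than before. As ties favor investing, $e\in C_0$. Hence $S\cup\{e\}$ is a self-financing subset of $C_0$, and so $e\in S$.

If some proper subset of $E$ is closed, (1) gives a pure equilibrium other than $E$. Otherwise $E$ is an equilibrium by (1), and it is the only one by (2).
\end{proof}

By the lemma, viability means that for every $S\ne E$, some edge $e=(k,i)\notin S$ whose investor is funded by $S$ satisfies $c_e\ge x_e-R_e(w_k(S\cup\{e\}))$. This is a finite and/or combination of weak inequalities in $\mathbf c$. Hence an optimal matrix exists whenever a viable one does.

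\section{Investment Networks}\label{sec:networks}

\subsection{Preliminaries}

\begin{definition}\textbf{(stars and excess collaterals)}:
The \emph{star} $H_k$ of an enterprise $k$ is the network with edge set $E_k$ and the same $x_e$, $Z_k$ and $\alpha_k$, in which the investors have no enterprises. When the denominator is positive, the \emph{network excess collaterals} of $G$ are $\NEC(G)=\OPT(G)/\sum_k\OPT(H_k)$.
\end{definition}

We refer to the restriction of $\mathbf c$ to $E_k$ as its $k$-th \emph{row}, and use it as the collaterals in $H_k$. Investors in a star are always funded. Therefore, for every edge $e=(k,i)$,
\begin{equation}\label{eq:local}
e\text{ is ready at }S\text{ in }G
\quad\Longleftrightarrow\quad
S\text{ funds }i\ \text{ and }\ e\text{ is ready at }S\cap E_k\text{ in }H_k .
\end{equation}
With full collaterals every edge of a star is ready at every set. So each star has viable collaterals, and hence optimal ones.

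\subsection{Directed Acyclic Graphs}\label{sec:dag}

We can now prove the main theorem.

\begin{theorem}\label{thm:dag}\textbf{(decomposition in DAGs)}:
Let $G$ be acyclic. A collateral matrix is viable for $G$ if and only if each of its rows is viable for the corresponding star. Consequently, the optimal matrices for $G$ are exactly those obtained by solving each star separately, $\OPT(G)=\sum_k\OPT(H_k)$, and $\NEC(G)=1$ whenever this ratio is defined.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:closed}, the first claim says that $G$ has a proper closed set if and only if some star has one.

If $A\subsetneq E_k$ is closed in $H_k$, then $A\cup(E\setminus E_k)$ is a proper closed set in $G$, by (\ref{eq:local}).

Conversely, let $S\subsetneq E$ be closed in $G$, and call a firm $k$ \emph{incomplete} if $E_k\not\subseteq S$. Since $G$ is acyclic, some incomplete firm $k$ has no incomplete investor. Every investor $i$ of $k$ then has $w_i(S)=w_i(E)\ge Z_i$. So $S\cap E_k$ is a proper closed set in $H_k$, by (\ref{eq:local}).

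The viable matrices thus form the product of the sets of viable rows, and the total collateral is minimized row by row.
\end{proof}

\subsection{General Graphs}\label{sec:general}

On a cycle, every incomplete firm may be waiting for another one. The following construction makes such waiting expensive to end.

Let $D$ be a directed graph without loops, with $m\ge1$ edges and out-degrees $d_k$. Let $\tau(D)$ be the minimum size of a \emph{feedback vertex set}, a set of vertices that meets every directed cycle. For an integer $M>m$, define a network $G(D,M)$ as follows. Every edge of $D$ has amount $1$. Every vertex $k$ of $D$ gets two new investors without enterprises, its \emph{spikes}, each with amount $M$. Finally, set
\[
Z_k=M+d_k-1,\qquad \alpha_k=2M .
\]
A spike is then willing to go before its twin only if it is fully insured or \emph{all} of the $d_k$ small investments are in place. The next lemma, proved in Appendix \ref{app}, quantifies the effect.

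\begin{lemma}\label{lem:fvs}\textbf{(cost of breaking cycles)}:
In $G=G(D,M)$ all enterprises are profitable and a viable matrix exists. In each star $H_k$ it is optimal to give full collaterals on the $d_k$ edges of $D$ and nothing else. Moreover,
\[
M\tau(D)\le\OPT(G)\le M\tau(D)+m .
\]
\end{lemma}

\begin{theorem}\textbf{(unbounded excess)}:
There is a graph with nine vertices, three enterprises and one cycle on which the $\NEC$ takes arbitrarily large finite values.
\end{theorem}

\begin{proof}
Let $D$ be a directed triangle. The graph of $G(D,M)$ does not depend on $M$, and its $\NEC$ is finite and at least $M/3$ by Lemma \ref{lem:fvs}.
\end{proof}

\begin{theorem}\label{thm:hard}\textbf{(hardness with cycles)}:
Finding optimal collaterals for a network with integer input is NP-hard, even if optimal collaterals for all of its stars are supplied.
\end{theorem}

\begin{proof}
Computing $\tau(D)$ is NP-hard \cite{Karp}. For $G=G(D,m+1)$, Lemma \ref{lem:fvs} lists optimal collaterals for the stars and gives $\tau(D)=\lfloor\OPT(G)/(m+1)\rfloor$.
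\end{proof}

Thus one condition accounts for both sides of the contrast between acyclic and cyclic networks. Without cycles, every obstruction to full investment can be seen inside a single enterprise. With cycles there are obstructions that no single enterprise can see, and removing all of them can cost as much as fully insuring a large investor at each vertex of a minimum feedback vertex set.

\begin{thebibliography}{99}
\small

\bibitem{BKW}
M.~Babaioff, Y.~Kolumbus, E.~Winter. Optimal collaterals in multi-enterprise investment networks. In \emph{Proceedings of the ACM Web Conference (WWW)}, 2022. Theorem numbers refer to arXiv:2011.06247.

\bibitem{CDF}
G.~Como, S.~Durand, F.~Fagnani. Optimal targeting in super-modular games. arXiv:2009.09946, 2020.

\bibitem{HKW}
M.~Halac, I.~Kremer, E.~Winter. Raising capital from heterogeneous investors. \emph{American Economic Review} 110(3), 2020.

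\bibitem{JP}
M.~O.~Jackson, A.~Pernoud. Credit freezes, equilibrium multiplicity, and optimal bailouts in financial networks. arXiv:2012.12861, 2020.

\bibitem{Karp}
R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum Press, 1972.

\bibitem{MR}
P.~Milgrom, J.~Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58(6), 1990.

\bibitem{Morris}
S.~Morris. Contagion. \emph{Review of Economic Studies} 67(1), 2000.

\bibitem{Segal}
I.~Segal. Coordination and discrimination in contracting with externalities: divide and conquer? \emph{Journal of Economic Theory} 113(2), 2003.

\bibitem{Tarski}
A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5(2), 1955.

\bibitem{Topkis}
D.~M.~Topkis. Equilibrium points in nonzero-sum $n$-person submodular games. \emph{SIAM Journal on Control and Optimization} 17(6), 1979.

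\bibitem{Winter}
E.~Winter. Incentives and discrimination. \emph{American Economic Review} 94(3), 2004.

\end{thebibliography}

\appendix
\section{Proofs for Section \ref{sec:general}}\label{app}

\begin{proof} \emph{(Lemma \ref{lem:fvs}):}
We have $Z_k<2M=\alpha_k$. If $w\le Z_k$ then $R_e(w)=0$. If $w\ge Z_k+1$ then
\[
(1+\alpha_k)\Big(1-\frac{Z_k}{w}\Big)\ge\frac{1+\alpha_k}{Z_k+1}\ge1,
\]
so $R_e(w)\ge x_e$. Taking $w=w_k(E)=2M+d_k$ shows that $k$ is profitable. Since all amounts are integers, an edge $e=(k,i)$ is ready at $S$ exactly when $S$ funds $i$ and
\[
c_e\ge x_e\qquad\text{or}\qquad w_k(S\cup\{e\})>Z_k .
\]
We use this rule together with Lemma \ref{lem:closed}.

\emph{Stars.} With full collaterals on the $d_k$ unit edges, a closed set contains these edges. It then contains both spike edges, because $M+d_k>Z_k$. So these collaterals are viable. If the total collateral is less than $d_k$, then $A=\{e\in E_k:c_e\ge x_e\}$ consists of at most $d_k-1$ unit edges. Adding any one edge to $A$ gives capital at most $Z_k$, so $A$ is a proper closed set.

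\emph{Lower bound.} Let $\mathbf c$ be viable, and let $F$ be the set of vertices of $D$ that give at least $M$ to one of their spikes. Suppose that a simple directed cycle $\Gamma$ avoids $F$. Let $S$ be obtained from $E$ by removing the edges of $\Gamma$ and the spike edges of its vertices. Every $k$ on $\Gamma$ has $w_k(S)=d_k-1<Z_k$, so no edge of $\Gamma$ is ready at $S$. A removed spike edge $e\in E_k$ has $c_e<x_e$ and $w_k(S\cup\{e\})=Z_k$, so it is not ready either. Thus $S$ is a proper closed set, a contradiction. Hence $F$ is a feedback vertex set, and $\sum_e c_e\ge M\tau(D)$.

\emph{Upper bound.} Let $F$ be a minimum feedback vertex set. Give full collaterals on the edges of $D$ and on one spike edge of each $k\in F$, for a total of $M\tau(D)+m$. Let $S$ be closed, and call a vertex of $D$ \emph{secured} if $S$ contains one of its spike edges. Since $2M>Z_k$, the set $S$ contains both spike edges of a secured vertex $k$, and funds it. It therefore also contains every edge of $D$ whose investor is $k$.

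All vertices of $F$ are secured, so the unsecured vertices induce an acyclic graph. If there are any, one of them, $k$, has only secured out-neighbors in $D$. Then $S$ contains its $d_k$ unit edges, and its spike edges are ready because $M+d_k>Z_k$. This is a contradiction. So every vertex is secured, and $S=E$.
\end{proof}

\noindent
\textbf{Comparison with the original reduction:}
The reduction in \cite[Theorem 5]{BKW} uses spikes of sizes $1$ and $\kappa=1+\max_k d_k$, with cost $\kappa+1$ and interest rate $2\kappa$ at every vertex. Its proof claims that in an optimal scheme every vertex pays $2$ or $\kappa+1$, and that every cycle has a vertex paying $\kappa+1$. However, a vertex there can be financed for $2$ as soon as \emph{one} of its out-neighbors is funded.

For example, take the complete directed graph on three vertices, so that $\kappa=3$. Let the first vertex fully insure both of its spikes, and let each other vertex fully insure its unit spike and the investment of the first vertex. This scheme is viable by Lemma \ref{lem:closed} and costs $4+2+2=8$, whereas the claim requires at least $4+4+2=10$. Our construction avoids the problem by letting $Z_k$ depend on $d_k$, so the hardness result stands (Theorem \ref{thm:hard}).

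\end{document}
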